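\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\epsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\udimB}{\overline{\dim}_{\mathrm B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
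\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Levitt--Yoccoz gasket without a computer]{The Levitt--Yoccoz gasket without a computer:\\ dynamics, norm exponent and dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of De Leo's main theorems on the dynamics of the Levitt--Yoccoz (or Rauzy) gasket $\cN$, on its norm exponent, and on its three-dimensional analogue $\cG$.
One contraction inequality shows that $\cN$ is the global attractor of its iterated function system, and that the chain graphs of the system and of its Hutchinson map have one node.
One explicit test function replaces three computer verifications. It shows that the norm exponents in dimensions $2$, $3$ and $4$ satisfy $2.4411\le s_2\le2.4465$, $2.75\le s_3\le2.775$ and $s_4>3.0002$. The last bound settles Baragar's question on the Markoff--Hurwitz equation in six variables by hand.
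We also obtain $\frac23s_2\le\dimH\cN=\dimB\cN\le\frac12(1+s_2)$ and $1.75\le\dimH\cG\le2.3875$.
We do not recover De Leo's enclosure $1.6853<\dimH\cN<1.6854$; our argument gives only $1.6274\le\dimH\cN\le1.7233$.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Levitt--Yoccoz gasket} is the subject of a recent article of De Leo~\cite{DL26}, organized around five groups of main results, several of them computer-assisted. Here we look for proofs that can be checked with pencil and paper.

\subsection*{The gasket and its semigroup}
Let $d\ge2$ and $n=d+1$. For $w\in\R^n$ put $|w|=\sum_i|w_i|$, and let $\Delta=\{w\ge0:\ |w|=1\}$. We write $\one=(1,\dots,1)$, and $*$ denotes transposition. Let $N_j$ be the matrix that replaces the $j$-th coordinate of a vector by the sum of all its coordinates, and let
\[
 f_j:\Delta\to\Delta,\qquad f_j(w)=\frac{N_jw}{|N_jw|}=\frac{N_jw}{2-w_j}\qquad(j=1,\dots,n).
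\]
For a multiindex $I=i_1\cdots i_m$ of length $|I|=m$ put $N_I=N_{i_1}\cdots N_{i_m}$, $f_I=f_{i_1}\circ\dots\circ f_{i_m}$, $\Delta_I=f_I(\Delta)$ and $\nu_I=|N_I\one|$. The $d$-dimensional gasket and its \textbf{norm exponent} are
\[
 \cG^d=\bigcap_{m\ge0}\bigcup_{|I|=m}\Delta_I,\qquad
 s_d=\inf\Bigl\{t:\ \sum_I\nu_I^{-t}<\infty\Bigr\}.
\]
We write $\cN=\cG^2$ and $\cG=\cG^3$.

De Leo works with the transposes $A_j=N_j^*$, which have the same norm exponent. With $J=\one\one^*-\mathrm{id}$ one has
\begin{equation}\label{eq:J}
 JN_j=N_j^*J .
\end{equation}
So, as he observes, the similarity $w\mapsto Jw/d=(\one-w)/d$ conjugates the $f_j$ to his maps $\psi_j$ and carries $\cG^d$ onto his gasket. All the statements below are unaffected by this change of coordinates.

\subsection*{Earlier work}
The set $\cN$ occurs in percolation theory~\cite{MN89}, in symbolic dynamics~\cite{AR91,AS13}, in the theory of pseudogroups of rotations~\cite{Lev93} and in Novikov's problem~\cite{DD09}; its history is told in~\cite{DL26}. The norm exponent was first studied in number theory.

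\begin{lettertheorem}[Baragar~{\cite[Thm.~0.1]{Bar98}}; see also~\cite{GMR19}]\label{thm:bar}
Let $a$ be an integer such that $x_1^2+\dots+x_{d+2}^2=ax_1\cdots x_{d+2}$ has a non-zero integer solution. Then it has $(\log T)^{s_d+o(1)}$ integer solutions with $\max_i|x_i|\le T$, as $T\to\infty$.
\end{lettertheorem}

Baragar defines the exponent through the coordinate sums of the nodes of a tree, in which the children of a vector $x$ are the $A_jx$ with their coordinates reordered. Permutation matrices permute the $A_j$ by conjugation, so the reordering does not change these sums, and his exponent is $s_d$; this identification is made in~\cite{DL26}. Baragar proved $2.430<s_2<2.477$, $2.730<s_3<2.798$ and $2.963<s_4<3.048$, and asked whether $s_4=3$.

The only deep result on the dimension that we use is the following. It enters Theorem~\ref{thm:dim} alone, and it is used in the same way in~\cite{DL26}.

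\begin{lettertheorem}[Jiao--Li--Pan--Xu~\cite{JLPX,LPX}; Jurga~{\cite[Thm.~1.1]{Jur26}}]\label{thm:jurga}
For $d=2$, let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $N_I$. Then
\[
 \dimH\cN=\inf\Bigl\{s\ge0:\ \sum_I\frac{\sigma_2}{\sigma_1}\Bigl(\frac{\sigma_3}{\sigma_1}\Bigr)^{s-1}<\infty\Bigr\}.
\]
\end{lettertheorem}

\subsection*{Main result 1: dynamics}
Let $\cK(\Delta)$ be the space of non-empty compact subsets of $\Delta$ with the Hausdorff metric, and let $\cH(K)=\bigcup_jf_j(K)$ be the Hutchinson map. Global attractors and chain graphs are defined in Section~\ref{sec:dyn}. For $d=2$ the next statement is~\cite[Thm.~1]{DL26}.

\begin{restatable}{theorem}{thmdyn}\label{thm:dyn}
For every $d\ge2$:
\begin{enumerate}
\item[(i)] $\cG^d$ is the unique fixed point of $\cH$, and $\cH^m(K)\to\cG^d$ uniformly in $K\in\cK(\Delta)$;
\item[(ii)] the global attractors of $\{f_j\}$ and of $\cH$ are $\cG^d$ and $\{\cG^d\}$ respectively;
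\item[(iii)] each of the two chain graphs has exactly one node, namely the global attractor.
\end{enumerate}
\end{restatable}

We show that, in the total variation distance, every $f_j$ takes points at distance $r$ to points at distance at most $r/(1+r)$. That such a bound passes to $\cH$ and yields an attractor is classical~\cite{Ede62,LSS}. Here it also handles both chain graphs by one argument, and it replaces the inductive estimates of~\cite{DL26} on the diameters of the cylinders.

\subsection*{Main result 2: the norm exponent}

\begin{restatable}{theorem}{thmnorm}\label{thm:norm}
$2.4411\le s_2\le2.4465$, \ $2.75\le s_3\le2.775$, \ and \ $s_4>3.0002$.
\end{restatable}

The first and third statements are~\cite[Thms.~5 and~7]{DL26}. The second sharpens the bounds $2.74\le s_3\le2.777$ of~\cite[Thm.~8]{DL26}. De Leo's proofs induce on runs of equal generators and then run interval arithmetic on $3\times65\,536$ triangles, $19\,600$ cubes and $38\,097$ cubes. In~\cite{DL26b} he certifies many more digits, again by computer.

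Like his, our proof rests on the test function principle of Collatz and Wielandt~\cite{Col42,Wie50}. We apply it, without inducing, to
\begin{equation}\label{eq:h}
 h(w)=\frac1{(1-w_1)\cdots(1-w_n)} .
\end{equation}
The poles of $h$ at the vertices of $\Delta$ compensate for the parabolic fixed points. For $d=2$, $h$ is the invariant density of the Reverse algorithm, found by Arnoux and Labb\'e~\cite{AL18}. Our observation is that $h$ is very nearly fixed by the transfer operator at the exponent $s_d$, for $d=2,3,4$, and that the error has a closed form (Proposition~\ref{prop:id}).

\subsection*{Main results 3: dimension}
A \textbf{cut-out gasket} is a set $K=\Delta\setminus\bigcup_IZ_I$, where the $Z_I\subset\Delta$ are countably many disjoint convex sets with non-empty interior. Interiors, boundaries and volumes are taken in the affine hull of $\Delta$, and $\area$ denotes $(d-1)$-dimensional measure. The next two theorems are~\cite[Thms.~3 and~4]{DL26}; the first holds, with the same proof, in any $d$-simplex.

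\begin{restatable}{theorem}{thmcut}\label{thm:cut}
Let $K$ be a cut-out gasket, and let $\nu_I\ge1$ be any numbers for which $\sum_I\nu_I^{-t}$ has critical exponent $s\in(d-1,d+1)$.
\begin{enumerate}
\item[(a)] If $\vol K=0$, $\vol Z_I\le C\nu_I^{-d-1}$ and $\area\partial Z_I\le C\nu_I^{1-d}$ for all $I$, then $\udimB K\le\frac12(d-1+s)$.
\item[(b)] If $\partial Z_I\subset K$ and $\vol Z_I\ge c\nu_I^{-d-1}$ for all $I$, with $c>0$, then $\udimB K\ge\frac d{d+1}s$.
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{thmdim}\label{thm:dim}
$\frac23s_2\le\dimH\cN=\dimB\cN\le\frac12(1+s_2)$. In particular $1.6274\le\dimH\cN\le1.7233$.
\end{restatable}

For the upper bounds we keep the collar argument of~\cite{DL26}, which is close to those of Sewell~\cite{Sew23} and Pollicott and Sewell~\cite{PS23}. The equality of the two dimensions and the lower bound for $\cN$ go back to~\cite{Sew23}. Our proof of Theorem~\ref{thm:cut}(b) does without the isoperimetric and Brunn--Minkowski inequalities used in~\cite{DL26}.

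\begin{restatable}{theorem}{thmthree}\label{thm:three}
$1.75\le\dimH\cG\le\udimB\cG\le1+\frac12s_3\le2.3875$.
\end{restatable}

The corresponding bounds in~\cite[Thm.~8]{DL26} are $1.6853$ and $2.3885$. There the lower bound comes from the computation of $\dimH\cN$. Here it comes from a measure built out of $h$.

\subsection*{What is not proved here}
The theorems above contain, at full strength, the first and fourth main results of~\cite{DL26}. They also contain all of the third, except for the counting asymptotics, which are derived there from~\cite{GMR19}. We fall short of the second main result, $1.6853<\dimH\cN=\dimB\cN<1.6854$: we prove the equality, but only the wider interval of Theorem~\ref{thm:dim}. We do not treat the fifth, on diffusion, whose numerical bound depends on the second.

\subsection*{Organization}
Section~\ref{sec:dyn} proves Theorem~\ref{thm:dyn} and describes the zones. Section~\ref{sec:test} computes the action of the transfer operator on $h$, and Section~\ref{sec:norm} deduces Theorem~\ref{thm:norm}. Section~\ref{sec:cut} proves Theorems~\ref{thm:cut} and~\ref{thm:dim}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}.

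\section{Cylinders, zones and the semigroup}\label{sec:dyn}

We use the distance $\varrho(v,w)=\frac12|v-w|=\sum_i(w_i-v_i)_+\le1$ on $\Delta$, and the associated Hausdorff distance $\varrho_H$. Put $\omega(r)=r/(1+r)$.

\begin{lemma}\label{lem:contr}
For $v,w\in\Delta$,
\[
 \varrho(f_jv,f_jw)\le\frac{\varrho(v,w)}{\max(|N_jv|,|N_jw|)}\le\omega\bigl(\varrho(v,w)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $w_j\le v_j$, so that the maximum is $|N_jw|=2-w_j$. Then $f_jw-f_jv\le(N_jw-N_jv)/|N_jw|$ coordinatewise. The vector $N_jw-N_jv$ has coordinates $w_i-v_i$ for $i\ne j$, and $0$ for $i=j$. Summing positive parts gives the first inequality. The second holds because $\varrho(v,w)=\sum_{i\ne j}(w_i-v_i)_+\le1-w_j$.
\end{proof}

\subsection*{The dynamics}
Consider a finite family of self-maps of a compact metric space. A \textbf{global attractor} is a compact set that equals the union of its images, and whose every neighbourhood contains the images of any given compact set under all sufficiently long compositions. An \textbf{$\varepsilon$-chain} is a finite sequence in which each point after the first is at distance less than $\varepsilon$ from an image of its predecessor. A point $y$ is \textbf{downstream} from $x$ if $\varepsilon$-chains lead from $x$ to $y$ for all $\varepsilon>0$. A point is \textbf{chain-recurrent} if it is downstream from one of its images. The \textbf{nodes} of the chain graph are the classes of mutually downstream chain-recurrent points.

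\thmdyn*

\begin{proof}
Since $\omega$ is increasing, Lemma~\ref{lem:contr} gives $\varrho_H(\cH K,\cH K')\le\omega(\varrho_H(K,K'))$. The compact sets $\cH^m(\Delta)$ decrease to $\cG^d$, hence converge to it, and so $\cH(\cG^d)=\cG^d$. The $m$-th iterate of $\omega$ takes $1$ to $1/(m+1)$. Therefore
\[
 \varrho_H(\cH^mK,\cG^d)\le\frac1{m+1}\quad\text{for all }K,\qquad \diam\Delta_I\le\frac1{|I|+1}.
\]
The first inequality proves (i) and (ii).

For (iii), let $D$ be the function $\varrho(\cdot,\cG^d)$ on $\Delta$ or the function $\varrho_H(\cdot,\cG^d)$ on $\cK(\Delta)$. In both cases $D$ is $1$-Lipschitz, and each map of the system takes a point where $D=r$ to a point where $D\le\omega(r)$. So the maximum $M\le1$ of $D$ on a closed $\varepsilon$-chain of positive length satisfies $M\le\omega(M)+\varepsilon$, whence $M^2\le2\varepsilon$. Thus $D$ vanishes at every chain-recurrent point. This settles the case of $\cH$, for which $\cG^d$ is a fixed point.

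Finally, let $x\in\Delta$ and $y\in\cG^d$, and choose $I$ with $y\in\Delta_I$ and $|I|>1/\varepsilon$. Follow the orbit from $x$ to $f_I(x)$ and replace its last point by $y$. This is an $\varepsilon$-chain. So each point of $\cG^d$ is downstream from every point of $\Delta$, and $\cG^d$ is a single node.
\end{proof}

\subsection*{The geometry of the zones}
Let $O=\{w\in\Delta:\ w_j<\frac12\text{ for all }j\}$. The \textbf{zones} are the convex sets $Z_I=f_I(O)$. Let $\bar I$ be the multiindex $I$ read backwards, and put
\[
 p_I=f_{\bar I}(\one/n),\qquad\text{so that}\qquad p_{Ij}=f_j(p_I).
\]
From now on $C$, $c$ and the constants implicit in $\asymp$ are positive and independent of $I$. We use repeatedly that, with $z_i=1-w_i$,
\begin{equation}\label{eq:z}
 1-(f_jw)_j=\frac{z_j}{1+z_j},\qquad 1-(f_jw)_i=1-\frac{w_i}{1+z_j}\ge\frac12\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:geom}
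\begin{enumerate}
\item[(i)] The zones are disjoint, and their union is $\Delta\setminus\cG^d$.
\item[(ii)] $\nu_{Ij}=(2-(p_I)_j)\nu_I$, and $\nu_I+d\le\nu_{Ij}\le2\nu_I$.
\item[(iii)] $\diam\Delta_I\le2n/\nu_I$, \ $\vol\Delta_I=(d/\nu_I)^nh(p_I)\vol\Delta$, \ and \ $h(p_I)\le2^d(|I|+2)$.
\item[(iv)] $|N_Iw|\asymp\nu_I$ for $w\in O$, \ $\vol Z_I\asymp\nu_I^{-n}$, \ and \ $\area\partial Z_I\le C\nu_I^{1-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Delta_j=\{w\in\Delta:w_j\ge\frac12\}$. For $i\ne j$, $\Delta_j$ meets $\Delta_i$ only at $f_j(e_i)$, and the vertex $e_i=f_i(e_i)$ lies in every $\cH^m(\Delta)$. Hence $\Delta\setminus\cH^{m+1}(\Delta)$ is the disjoint union of $O$ and of the sets $f_j(\Delta\setminus\cH^m(\Delta))$. Now use induction.

(ii) By~\eqref{eq:J}, $JN_{\bar I}\one=d\,N_I^*\one$. Summing coordinates gives $\nu_{\bar I}=\nu_I$. So the vector of column sums of $N_I$ is
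\begin{equation}\label{eq:col}
 N_I^*\one=\frac{\nu_I}d\,(\one-p_I).
\end{equation}
Moreover $\nu_{Ij}=|N_jN_{\bar I}\one|=(2-(p_I)_j)\nu_I$. Thus $\nu_{Ij}-\nu_I$ is $d$ times a column sum, and so is at least $d$.

(iii) Iterating Lemma~\ref{lem:contr} gives $\varrho(f_Iv,f_Iw)\le1/|N_Iw|$; take $w=\one/n$. The vertices of $\Delta_I$ are the normalized columns of $N_I$, and $\det N_I=1$. So $\vol\Delta/\vol\Delta_I$ is the product of the column sums (as in~\cite[Lemma~4.1]{PS24}), and~\eqref{eq:col} gives the formula. By~\eqref{eq:z}, $f_j$ increases $1/z_j$ by $1$ and makes every other $1/z_i$ at most $2$. This gives the bound on $h(p_I)$.

(iv) By~\eqref{eq:col}, $|N_Iw|=\nu_I(1-p_I^*w)/d$, and $0\le p_I^*w\le\frac12$ on $O$. The Jacobian of $f_I$ is $|N_Iw|^{-n}$, which gives the volume. Finally, $Z_I$ lies in a ball of radius $C/\nu_I$, and the surface area of convex bodies is monotone under inclusion.
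\end{proof}

\section{The test function}\label{sec:test}

For a function $g$ on the interior of $\Delta$, put
\[
 (\cM_tg)(w)=\sum_{j=1}^n(2-w_j)^{-t}\,g(f_jw).
\]
Inequalities between functions are understood on the interior of $\Delta$.

\begin{lemma}\label{lem:test}
Let $g>0$.
\begin{enumerate}
\item[(a)] If $g\le Ch$ and $\cM_tg\ge g$, then $s_d\ge t$.
\item[(b)] If $\cM_tg\le g-\eta$ for a constant $\eta>0$, then $s_d\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}(ii), $(\cM_t^mg)(\one/n)=n^t\sum_{|I|=m}\nu_I^{-t}g(p_I)$. In case (a) the left side is at least $g(\one/n)$. By Lemma~\ref{lem:geom}(iii), $\sum_{|I|=m}\nu_I^{-t}\ge c/(m+2)$, and the sum over $m$ diverges. In case (b), $\eta\,\cM_t^m1\le\cM_t^mg-\cM_t^{m+1}g$. Summing over $m$ gives $\eta n^t\sum_I\nu_I^{-t}\le g(\one/n)$.
\end{proof}

In the rest of this section $n\in\{3,4,5\}$. Let $\ep_k$ be the $k$-th elementary symmetric function of $w_1,\dots,w_n$, and let $\ep_{k,j}$ be that of the coordinates other than $w_j$. Thus $\ep_1=1$, $\ep_{1,j}=z_j$ and $\sum_j\ep_{k,j}=(n-k)\ep_k$. Put $u_j=1/(1+z_j)\in[\frac12,1]$ and
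\begin{align*}
 R&=2+\ep_2+\ep_3,\\
 P_j&=1+z_j+\ep_{2,j}-u_j\ep_{3,j}+u_j^2\ep_{4,j},\\
 r_j&=3u_j\ep_{3,j}-(1+w_j)u_j^2\ep_{4,j}.
\end{align*}
The $\ep_k$ are largest at the barycentre, so $2\le R\le\frac52$. Also $P_j\ge1+z_j$, because $\ep_{3,j}\le\ep_{2,j}$.

For $t\in(2,3]$ put $\tau=3-t$ and
\[
 a(x)=(1+x)\,\frac{(2-x)^\tau-1}{1-x}=\tau(1+x)\int_0^1(1+y-yx)^{\tau-1}\,dy .
\]
The integral shows that $a$ is a power series with non-negative coefficients, convergent for $|x|<2$. We have $a(0)=2^\tau-1$ and $a(1)=2\tau$.

\begin{proposition}\label{prop:id}
$u_j^3h(f_jw)=1/(z_jP_j)$, and
\begin{equation}\label{eq:id}
 R\,(\cM_th-h)=n-5+\sum_ja(w_j)+\Theta,\qquad
 \Theta=\sum_j\frac{(1+z_j)^\tau r_j}{z_jP_j}-(3\ep_4-5\ep_5)h .
\end{equation}
Moreover $\Theta=0$ for $n=3$, \ $\Theta\ge0$ for $n=4$, \ and \ $\Theta\ge\frac14\ep_3$ for $n=5$.
\end{proposition}

\begin{proof}
By~\eqref{eq:z}, and since $1-u_jz_j=u_j^2(1+z_j)$,
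\[
 \frac1{h(f_jw)}=z_ju_j\prod_{i\ne j}(1-u_jw_i)=z_ju_j^3P_j .
\]
Next, we have $\ep_2=w_jz_j+\ep_{2,j}$ and $\ep_3=w_j\ep_{2,j}+\ep_{3,j}$, as well as $(1+w_j)(1+z_j)=2+w_jz_j$ and $1+(1+w_j)u_j=3u_j$. These give
\begin{equation}\label{eq:P}
 (1+w_j)P_j=R-r_j .
\end{equation}
Therefore
\[
 R\,\cM_th=\sum_j(1+z_j)^\tau\frac R{z_jP_j}
 =\sum_ja(w_j)+\sum_j\frac{1+w_j}{z_j}+\sum_j\frac{(1+z_j)^\tau r_j}{z_jP_j}.
\]
The polynomial $\prod_i(1-yw_i)$ and its derivative at $y=1$ give
\[
 \frac1h=\ep_2-\ep_3+\ep_4-\ep_5,\qquad
 \frac1h\sum_j\frac{w_j}{z_j}=1-2\ep_2+3\ep_3-4\ep_4+5\ep_5 .
\]
Hence $\sum_j(1+w_j)/z_j=n+2\sum_jw_j/z_j=n-5+(R-3\ep_4+5\ep_5)h$. This proves~\eqref{eq:id}.

For $n=3$ every term of $\Theta$ vanishes. For $n=4,5$ we use Newton's inequalities~\cite{HLP}: the elementary symmetric means $E_k$ of positive numbers form a log-concave sequence, so $E_3\le E_1E_2$, $E_4\le E_1E_3$ and $E_1E_4\le E_2E_3$. We also use $1/h\ge\ep_2-\ep_3$.

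For $n=4$ they give $\ep_3\le\frac16\ep_2$ and $\ep_4\le\frac16\ep_2\ep_3$, so $\ep_4h\le\frac15\ep_3$. Also $r_j\ge\frac32\ep_{3,j}$, so $\sum_jr_j\ge\frac32\ep_3$.

For $n=5$ they give $\ep_3\le\frac15\ep_2$ and $\ep_4\le\frac14\ep_2\ep_3$, so $\ep_4h\le\frac5{16}\ep_3$. They also give $\ep_{4,j}\le\frac1{16}z_j\ep_{3,j}$. Since $(1+w_j)z_j\le1$, we get $r_j\ge(3u_j-\frac1{16}u_j^2)\ep_{3,j}\ge\frac{95}{64}\ep_{3,j}$, so $\sum_jr_j\ge\frac{95}{32}\ep_3$.

In both cases $r_j\ge0$, so $z_jP_j\le R\le\frac52$ by~\eqref{eq:P}, and $\Theta\ge\frac25\sum_jr_j-3\ep_4h$. This is at least $(\frac35-\frac35)\ep_3$ for $n=4$, and at least $(\frac{19}{16}-\frac{15}{16})\ep_3$ for $n=5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:norm}

\thmnorm*

\subsection*{Baragar's question}
Let $n=5$ and $t=3$. Then $a=0$, and Proposition~\ref{prop:id} gives
\[
 \cM_3h-h\ge\tfrac1{10}\ep_3 .
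\]
This already shows that $s_4\ge3$. To gain a positive constant, put $g=h+\frac1{10}\ep_3+\frac1{200}\ep_2$. Since $\ep_k(f_jw)=u_j^k(\ep_{k-1,j}+\ep_{k,j})$ and $u_j\ge\frac12$,
\[
 \cM_3\ep_3\ge\tfrac3{64}\ep_2,\qquad \cM_3\ep_2\ge\tfrac1{32}(4+3\ep_2).
\]
Therefore
\[
 \cM_3g-g\ge\tfrac3{640}\ep_2+\tfrac1{200}\bigl(\tfrac18-\tfrac{29}{32}\ep_2\bigr)\ge\tfrac1{1600}.
\]
Now raise the exponent by $\delta>0$. We have $1-u_j^\delta\le\delta z_j$. We also have $g\le h+0.01$, because $\ep_2\le0.4$ and $\ep_3\le0.08$. Finally $z_ju_j^3h(f_jw)=1/P_j\le u_j\le1-\frac12z_j$, and $\sum_jz_j=4$. Thus
\[
 \cM_3g-\cM_{3+\delta}g\le\delta\sum_j\bigl(1-\tfrac12z_j+0.01z_j\bigr)=3.04\,\delta .
\]
For $\delta=1/4900$ this is less than $1/1600$. Lemma~\ref{lem:test}(a) gives $s_4\ge3+1/4900>3.0002$. By Theorem~\ref{thm:bar}, the exponent of the equation in six variables exceeds $3$. \qed

\subsection*{The bounds for \texorpdfstring{$s_3$}{s3}}
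Let $n=4$. For $\tau=\frac14$, the convexity of $a$ and the inequality $1.15^4<\frac74$ give
\[
 \sum_ja(w_j)\ge4a(\tfrac14)=\tfrac{20}3\bigl((\tfrac74)^{1/4}-1\bigr)>1 .
\]
Since $\Theta\ge0$, we obtain
\begin{equation}\label{eq:sub}
 \cM_{11/4}\,h\ge h\qquad(d=3),
\end{equation}
and so $s_3\ge2.75$.

Next let $\tau=0.225$, so that $2^\tau=1.168777\ldots$ The coefficients of $a$ are non-negative, so $a(x)\le a(0)+a'(0)x+qx^2$ on $[0,1]$, where
\[
 q=a(1)-a(0)-a'(0)=2\tau-3(2^\tau-1)+\tau2^{\tau-1}>0.075 .
\]
Since $\sum_jw_j^2=1-2\ep_2$,
\[
 \sum_ja(w_j)\le3a(0)+a(1)-2q\ep_2\le0.9564-0.15\,\ep_2 .
\]
To bound $\Theta$, use $r_j=3u_j\ep_{3,j}$ and $u_j/P_j\le u_j^2\le1/(4z_j)$. Three positive numbers with sum $z_j$ satisfy $9\ep_{3,j}\le z_j\ep_{2,j}$ and $3\ep_{2,j}\le z_j^2$. With Cauchy--Schwarz and $\sum_j\ep_{2,j}=2\ep_2$, this gives
\[
 \Theta\le\frac{3\cdot2^\tau}4\sum_j\frac{\ep_{3,j}}{z_j^2}
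 \le\frac{2^\tau}{12}\sum_j\sqrt{\ep_{2,j}/3}
 \le\frac{2^\tau}{12}\sqrt{8\ep_2/3}\le0.16\sqrt{\ep_2}.
\]
Hence
\[
 R(\cM_th-h)\le-0.0436+0.16\sqrt{\ep_2}-0.15\,\ep_2\le-0.0436+\frac{0.16^2}{0.6}<0 .
\]
Lemma~\ref{lem:test}(b) gives $s_3\le2.775$. \qed

\subsection*{The bounds for \texorpdfstring{$s_2$}{s2}}
Let $n=3$. We take $g=h-\gamma$ for a constant $\gamma\in(0,1)$, so that $0<g\le h$. With $b(x)=(2-x)^{-t}$, Proposition~\ref{prop:id} gives
\begin{equation}\label{eq:UV}
 R\,(\cM_tg-g)=U-\gamma RV,\qquad U=\sum_ja(w_j)-2,\quad V=\sum_jb(w_j)-1 .
\end{equation}
Here $2\le R\le\frac{64}{27}$. The next lemma reduces the sign of~\eqref{eq:UV} to three numerical inequalities. Put
\[
 \lambda=(1-4\ep_2+9\ep_3,\ \ 4\ep_2-36\ep_3,\ \ 27\ep_3).
\]
The entries of $\lambda$ have sum $1$. They are non-negative, the first by Schur's inequality $\sum w_1(w_1-w_2)(w_1-w_3)\ge0$ and the second by Newton's.

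\begin{lemma}\label{lem:three}
Let $\phi\in C^4[0,1]$ with $\phi^{(4)}\ge0$, and let $\phi_k=\phi^{(k)}(\frac13)/k!$. Then $\lambda\cdot\phi^-\le\sum_j\phi(w_j)\le\lambda\cdot\phi^+$, where
\begin{align*}
 \phi^-&=\bigl(3\phi_0+\tfrac23\phi_2+\tfrac29\phi_3,\ \ 3\phi_0+\tfrac16\phi_2-\tfrac1{36}\phi_3,\ \ 3\phi_0\bigr),\\
 \phi^+&=\bigl(2\phi(0)+\phi(1),\ \ \tfrac1{16}\bigl(20\phi(0)+27\phi_0+6\phi_1+\phi(1)\bigr),\ \ 3\phi_0\bigr).
\end{align*}
\end{lemma}

\begin{proof}
If $\pi$ is a cubic polynomial, then $\sum_j\pi(w_j)$ is an affine function of $(\ep_2,\ep_3)$. So it is the average, with weights $\lambda$, of its values at $(1,0,0)$, $(\frac12,\frac12,0)$ and $(\frac13,\frac13,\frac13)$, the points where $\lambda$ is a basis vector. The cubic Taylor polynomial of $\phi$ at $\frac13$ lies below $\phi$, and its three values form $\phi^-$. The Hermite interpolant of $\phi$ at $0,\frac13,\frac13,1$ lies above $\phi$, because $x(x-\frac13)^2(x-1)\le0$ on $[0,1]$, and its three values form $\phi^+$.
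\end{proof}

Both $a$ and $b$ satisfy the hypothesis. With $y=x-\frac13$,
\begin{align*}
 a&=\bigl(2+\tfrac92y+\tfrac{27}4y^2+\tfrac{81}8y^3+\cdots\bigr)\bigl((\tfrac53)^\tau(1-\tfrac35y)^\tau-1\bigr),\\
 b&=\tfrac{27}{125}(\tfrac53)^\tau(1-\tfrac35y)^{-t}.
\end{align*}
So the only inputs are $(\frac53)^\tau$ and $2^\tau$. To seven decimals these are $1.3304277$ and $1.4731456$ for $t=2.4411$, and $1.3267628$ and $1.4676419$ for $t=2.4465$. The binomial series gives the following values, each within $10^{-6}$.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$t$&$\phi$&$\phi(0)$&$\phi(1)$&$\phi_0$&$\phi_1$&$\phi_2$&$\phi_3$\\
\midrule
$2.4411$&$a$&$0.473146$&$1.1178$&$0.660855$&$0.594633$&$0.104655$&$0.034392$\\
&$b$&$0.184143$&$1$&$0.287372$&$0.420903$&$0.434511$&$0.385941$\\
$2.4465$&$a$&$0.467642$&$1.107$&$0.653526$&$0.589197$&$0.104827$&$0.034559$\\
&$b$&$0.183455$&$1$&$0.286581$&$0.420672$&$0.434954$&$0.386804$\\
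\bottomrule
\end{tabular}
\end{center}

For $t=2.4411$, Lemma~\ref{lem:three} gives
\[
 U\ge\lambda\cdot(0.0599,\,-0.0010,\,-0.0175),\qquad V\le\lambda\cdot(0.3683,\,-0.0645,\,-0.1378).
\]
Take $\gamma=\frac1{15}$, so that $0.133\le\gamma R\le0.159$. Then $U-\gamma RV>0$, because
\[
 0.0599>0.159\cdot0.3683,\qquad 0.0010<0.133\cdot0.0645,\qquad 0.0175<0.133\cdot0.1378 .
\]

For $t=2.4465$ it gives
\[
 U\le\lambda\cdot(0.0423,\,-0.0224,\,-0.0394),\qquad V\ge\lambda\cdot(0.2356,\,-0.0786,\,-0.1403).
\]
Take $\gamma=\frac1{10}$, so that $0.2\le\gamma R\le0.238$. Then $U-\gamma RV$ is bounded above by a negative constant, because
\[
 0.0423<0.2\cdot0.2356,\qquad 0.0224>0.238\cdot0.0786,\qquad 0.0394>0.238\cdot0.1403 .
\]
By~\eqref{eq:UV} and Lemma~\ref{lem:test}, $2.4411\le s_2\le2.4465$. \qed

\begin{remark}
The constant $\gamma$ is needed only for the last digits. With $\gamma=0$, convexity alone gives $4((\frac53)^\tau-\frac43)\cdot\frac32\le U\le2(2^\tau+\tau-2)$. Hence $2.436\le s_2\le2.458$, which is already inside Baragar's interval.
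\end{remark}

\section{Cut-out gaskets and the norm exponent}\label{sec:cut}

Let $K_\varepsilon$ be the open $\varepsilon$-neighbourhood of a cut-out gasket $K$ in the affine hull of $\Delta$. Then $\udimB K$ is the infimum of the $\alpha$ for which $\vol K_\varepsilon=O(\varepsilon^{d-\alpha})$ as $\varepsilon\to0$~\cite{Fal}.

\begin{lemma}\label{lem:collar}
Let $\vol K=0$ and $0<\kappa\le1$. If $\sum_I(\vol Z_I)^{1-\kappa}(\area\partial Z_I)^\kappa<\infty$, then $\udimB K\le d-\kappa$.
\end{lemma}

\begin{proof}
For $\varepsilon<1$, the part of $K_\varepsilon$ outside $\Delta$ has volume at most $C\varepsilon$. Each point of $K_\varepsilon\cap Z_I$ is within $\varepsilon$ of $\partial Z_I$. The inner parallel bodies of $Z_I$ are convex, so their surface areas are at most $\area\partial Z_I$. By the coarea formula,
\[
 \vol(K_\varepsilon\cap Z_I)\le\min(\vol Z_I,\ \varepsilon\area\partial Z_I)\le\varepsilon^\kappa(\vol Z_I)^{1-\kappa}(\area\partial Z_I)^\kappa .
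\]
Summing over $I$ gives $\vol K_\varepsilon=O(\varepsilon^\kappa)$.
\end{proof}

\thmcut*

\begin{proof}
(a) The terms in Lemma~\ref{lem:collar} are $O(\nu_I^{-(d+1-2\kappa)})$. So the lemma applies whenever $0<\kappa<\frac12(d+1-s)$.

(b) Either $Z_I\subset K_\varepsilon$, or $Z_I$ contains a point at distance exactly $\varepsilon/2$ from $\partial Z_I$. In the second case the open ball of radius $\varepsilon/2$ about that point lies in $Z_I\cap K_\varepsilon$. Take $\varepsilon=r^{-(d+1)/d}$ with $r$ large. In either case, $\nu_I\le r$ implies $\vol(Z_I\cap K_\varepsilon)\ge c'\varepsilon^d$ for a constant $c'>0$. So, for $\alpha>\udimB K$,
\[
 \#\{I:\nu_I\le r\}\le C\varepsilon^{-d}\vol K_\varepsilon\le C'r^{\alpha(d+1)/d}.
\]
Therefore $s\le\alpha(d+1)/d$.
\end{proof}

By Lemma~\ref{lem:geom}(i), $\cG^d$ is a cut-out gasket. It has zero volume~\cite{MN89,KM95}, and for $d=2,3$ this also follows from the above. Indeed $\sum_I\nu_I^{-n}<\infty$ by Theorem~\ref{thm:norm}, so Lemma~\ref{lem:geom}(iii) gives
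\[
 \vol\cG^d\le C\liminf_{m\to\infty}\ (m+2)\sum_{|I|=m}\nu_I^{-n}=0 .
\]
For these two values of $d$ we have $d-1<s_d<d+1$. Lemma~\ref{lem:geom}(iv) and Theorem~\ref{thm:cut}(a) then give
\begin{equation}\label{eq:upper}
 \udimB\cG^d\le\tfrac12(d-1+s_d)\qquad(d=2,3).
\end{equation}

\thmdim*

\begin{proof}
For $d=2$ the zones are disjoint open triangles, so their boundaries lie in $\cN$. Theorem~\ref{thm:cut}(b) and~\eqref{eq:upper} give $\frac23s_2\le\udimB\cN\le\frac12(1+s_2)<2$. It remains to show that $\udimB\cN\le\dimH\cN$.

For $v,w\in O$,
\[
 f_Iv-f_Iw=\frac{\one\times(N_Iv\times N_Iw)}{|N_Iv|\,|N_Iw|}.
\]
The numerator has length at most $\sqrt3\,\sigma_1\sigma_2$. By Lemma~\ref{lem:geom}(iv), the denominator is $\asymp\nu_I^2\asymp\sigma_1^2$. So $Z_I$ has perimeter $O(\sigma_2/\sigma_1)$, and its $2$-dimensional volume is $O(\sigma_1^{-3})$.

Let $\dimH\cN<s<2$ and $\kappa=2-s$. Since $\cN$ contains segments, $\kappa\in(0,1)$. As $\sigma_1\sigma_2\sigma_3=1$, the terms in Lemma~\ref{lem:collar} are at most a constant times
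\[
 \sigma_1^{-3(1-\kappa)}\Bigl(\frac{\sigma_2}{\sigma_1}\Bigr)^\kappa=\frac{\sigma_2}{\sigma_1}\Bigl(\frac{\sigma_3}{\sigma_1}\Bigr)^{s-1}.
\]
These are summable by Theorem~\ref{thm:jurga}, so $\udimB\cN\le s$. The numerical bounds follow from Theorem~\ref{thm:norm}.
\end{proof}

\section{The three-dimensional Levitt--Yoccoz gasket}\label{sec:three}

By Lemma~\ref{lem:geom}(iii), $h(p_I)$ is the volume of $\Delta_I$ up to a power of $\nu_I$. This turns the inequality~\eqref{eq:sub} into a mass distribution.

\thmthree*

\begin{proof}
The upper bounds are~\eqref{eq:upper} and Theorem~\ref{thm:norm}. For the lower bound let $t=\frac{11}4$, and put
\[
 m_I=\nu_I^{-t}h(p_I)\asymp\nu_I^{4-t}\vol\Delta_I .
\]
By~\eqref{eq:sub} and Lemma~\ref{lem:geom}(ii), $\sum_jm_{Ij}=\nu_I^{-t}(\cM_th)(p_I)\ge m_I$. Let $\mu$ be the probability measure on infinite sequences of indices that divides the mass of each cylinder $[I]$ among the $[Ij]$ in proportion to the $m_{Ij}$. By induction, $\mu[I]\le m_I/m_\emptyset$. Each sequence $i_1i_2\cdots$ determines the point $\bigcap_k\Delta_{i_1\cdots i_k}$ of $\cG$. Let $\bar\mu$ be the image of $\mu$ under this map.

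Let $B$ be a ball of radius $r<\frac14$. Stop each sequence at its first prefix $I$ with $\nu_I\ge1/r$. By Lemma~\ref{lem:geom}(ii), this prefix exists and has $\nu_I\le2/r$. The resulting simplices $\Delta_I$ have disjoint interiors and diameter $O(r)$. So those that meet $B$ have total volume $O(r^3)$, and
\[
 \bar\mu(B)\le Cr^{t-4}\,r^3=Cr^{7/4}.
\]
The mass distribution principle~\cite{Fal} gives $\dimH\cG\ge\frac74$.
\end{proof}

\end{document}
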